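\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\vep}{\varepsilon}
\newcommand{\BV}{\widehat{BV}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

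\title[Entropy forces non-leading eigenvalues]{Entropy forces non-leading eigenvalues of the transfer operators for piecewise monotone maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the transfer operator with constant weight of a piecewise monotone interval map, acting on functions of bounded variation. For beta-maps, and for all other maps of constant slope, this is the Perron-Frobenius operator. We show that the topological entropy alone forces non-leading eigenvalues to exist: there is a set $E$ of Hausdorff dimension zero such that \emph{every} piecewise monotone map of entropy $\log\be>0$ with $\be\notin E$ has infinitely many of them. We give a lower bound for their counting function whose constant is optimal. For beta-maps and tent maps with $\be\notin E$, each sector contains on the order of $1/t$ eigenvalues of modulus greater than $e^t/\be$ as $t\to0$. Furthermore, the positive entropies of the maps with a bounded number of branches and a bounded number of eigenvalues form a set which locally has box dimension zero. This applies in particular to the Enestr\"om numbers of Flatto, Lagarias and Poonen.
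\end{abstract}

\maketitle

\section{Introduction}

The statistical behavior of a piecewise expanding interval map is encoded in the spectrum of its Perron-Frobenius operator on the space of functions of bounded variation. This operator is quasi-compact (see \cite{La-Yo}, \cite{Ho-Ke}, \cite{Ba}), and its eigenvalue $1$ accounts for the invariant densities. Following Suzuki \cite{Su}, we call the other isolated eigenvalues non-leading. They are the rates which appear in asymptotic expansions of correlation functions, and their reciprocals are poles of the dynamical zeta function \cite{Ba-Ke}. The general theory, however, does not say whether a given map has any of them.

Much of what is known about their existence comes from Markov examples (see \cite{De-Fr-Se}, \cite{Bu-Ki-Li}) and from the beta-maps $\tau_\be(x)=\be x$ (mod $1$). Flatto, Lagarias and Poonen \cite{Fl-La-Po} studied the bases $\be$ for which no non-leading eigenvalue exists, called Enestr\"om numbers. They proved that these form a closed, totally disconnected set with infinitely many points in each interval $[n,n+1)$, and they observed that all the known ones are Pisot or Salem numbers. Building on this work, Suzuki \cite{Su} showed that for each $N$ the bases with at least $N$ eigenvalues form an open and dense set. Cornean, Herbst and S{\o}rensen \cite{Co-He-So} recently gave a detailed description of the spectrum when the expansion of $1$ is finite. The density results start from specially chosen parameters and spread by continuity. They are therefore tied to one family, and they give no bound for the dimension of the exceptional set.

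In this paper we show that the existence of non-leading eigenvalues does not depend on the family at all. Let $T$ be any piecewise monotone map of topological entropy $\log\be>0$, and let
\[\cL_Tf(x)=\frac1\be\sum_{T(y)=x}f(y).\]
When $|T'|$ is constant this is the Perron-Frobenius operator, and in general it is the transfer operator associated with maximal entropy. Let $n_T(t)$ be the number of its eigenvalues of modulus greater than $e^t/\be$. Our first result (Theorem \ref{main1}) provides a single set $E\subset(1,\infty)$ of Hausdorff dimension zero such that
\[\int_t^\infty n_T(s)\,ds\geq\Bigl(\frac12-o(1)\Bigr)\log\frac1t\qquad(t\searrow0)\]
for every such $T$ with $\be\notin E$. There is no assumption on the number of branches, on smoothness, on transitivity or on the orbits of the turning points. In particular, all of these maps have infinitely many non-leading eigenvalues. For beta-maps, tent maps and their relatives, the integral equals $\frac12\log\frac1t+O(1)$, so the constant $\frac12$ is optimal. In this case the eigenvalues also equidistribute in angle, and every sector contains on the order of $1/t$ of those counted by $n_T(t)$.

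Our second result (Theorem \ref{main2}) concerns the maps which have few eigenvalues. Once the number of branches and the number of eigenvalues are bounded, the possible values of $\be$ in a compact subinterval of $(1,\infty)$ can be covered by
\[\exp\bigl(C(\log\log(1/\vep))^4\bigr)\]
intervals of length $\vep$. Thus the Enestr\"om numbers locally have box dimension zero, and the open and dense set of \cite{Su} can be chosen to serve all maps with a given number of branches at once. We do not decide whether the Enestr\"om numbers are countable. Our results also do not cover the weight $1/|T'|$ when it is not constant.

The proofs use only one feature of the dynamics: the eigenvalues correspond to the zeros of a kneading determinant, which is a power series with integer coefficients vanishing at $1/\be$. By Jensen's formula, a shortage of zeros means a small geometric mean on a circle. Division by an outer function turns this into a small quadratic mean, and then most of the integer coefficients can be predicted from the preceding ones. This mechanism goes back to Szeg\H{o}'s prediction theorem and to Salem's work on integer power series \cite{Sa}. The obstacle is that the outer function depends on the unknown series. Our main observation is that, when the number of zeros falls short by an amount $L$, a substitute for the outer function which costs about $1/t$ bits predicts about $L/t$ coefficients. The number $\be$ then has a short description, and this bounds the dimension as in the Erd\H{o}s-Kahane argument \cite{Ka}. Zero counts of the same order are known for power series with independent random coefficients (see \cite{Pe-Vi}, \cite{Na-Ni-So}), whereas no probabilistic hypothesis is available here.

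The plan of the paper is as follows. Section 2 sets up the operators and their determinants. Section 3 proves the lower bound and the results on angular distribution. Section 4 treats the maps with finitely many eigenvalues. The Appendix gives examples which show in what sense the results are sharp.

\section{Preliminaries and known results}

We write $\D$ for the open unit disk, $\T=\R/2\pi\Z$, and $\av{u}=\frac1{2\pi}\int_\T u(\theta)\,d\theta$. We put $u^\pm=\max\{\pm u,0\}$. Zeros and eigenvalues are always counted with (algebraic) multiplicity. The letters $C$ and $c$ denote positive constants whose values may change from line to line.

\subsection{Piecewise monotone maps}
A map $T:[0,1]\to[0,1]$ is \emph{piecewise monotone with $d$ branches} if there are points $0=c_0<c_1<\dots<c_d=1$ such that $T$ is continuous and strictly monotone on each $(c_{i-1},c_i)$. Let $T_i$ be the continuous extension of this branch to $[c_{i-1},c_i]$, and let $\epsilon_i=1$ or $-1$ according as $T_i$ increases or decreases. The values $T(c_i)$ will play no role, so we assume that $T=T_i$ on $J_i=(c_{i-1},c_i]$.

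We say that $T$ has \emph{one critical value} if there is $y_0$ such that all the numbers $T_i(c_{i-1})$ for $1\leq i\leq d$ and $T_i(c_i)$ for $1\leq i<d$ belong to $\{0,y_0\}$. Examples are the beta-maps, the generalized beta-maps of G\'ora \cite{Go}, and the unimodal maps fixing $0$, among them the tent maps $x\mapsto\be\min\{x,1-x\}$.

Let $\BV$ be the Banach space of functions of bounded variation on $[0,1]$, modulo those which vanish outside a countable set. Define $\cM:\BV\to\BV$ by $\cM f(x)=\sum_{T(y)=x}f(y)$. The \emph{growth number} of $T$ is
\[\be=\be(T)=\limsup_{n\to\infty}\Bigl(\int_0^1\cM^n1\,dx\Bigr)^{1/n}.\]
The integral is the total length of the images of the monotonicity intervals of $T^n$. Hence the topological entropy of $T$ is $\max\{0,\log\be\}$ (see \cite{Mi-Sz}, and \cite{Mi-Zi} for discontinuous maps). If $|T'|$ is constant, then $\be=|T'|$. We always assume that $\be>1$, and we set $\cL_T=\be^{-1}\cM$.

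\subsection{Kneading determinants}
The next proposition is a form of the kneading theory of Milnor and Thurston \cite{Mi-Th} (see also \cite{Ba-Ru}, \cite{Ru}). We include a proof because we need bounds for the coefficients.

\begin{proposition}\label{det}
Let $T$ have $d$ branches and growth number $\be>1$. There is a power series $D_T(z)=1+\sum_{k\geq1}f_kz^k$ with the following properties.

(1) $D_T$ is the determinant of a $d\times d$ matrix of power series whose coefficients are integers of modulus at most $2d$.

(2) The spectrum of $\cL_T$ in $\{|\la|>1/\be\}$ consists of isolated eigenvalues. The multiplicity of $\la$ equals the order of vanishing of $D_T$ at $1/(\be\la)$.

(3) $D_T(1/\be)=0$.

(4) If $T$ has one critical value, then $|f_k|\leq2d$ for all $k$.
\end{proposition}

\begin{proof}
Put $H_y=\1_{[0,y]}$. The map $\mu\mapsto\int H_y\,d\mu(y)$ is an isomorphism from the space of complex Borel measures on $(0,1]$, with the total variation norm, onto $\BV$. We identify the two spaces, and we read $\delta_0$ as the zero measure. For $y\in J_i$ we have
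\[\cM H_y=\epsilon_iH_{T(y)}+\sum_{j<i}\epsilon_j\bigl(H_{T_j(c_j)}-H_{T_j(c_{j-1})}\bigr)-\epsilon_iH_{T_i(c_{i-1})}\]
except at $T(y)$ and on a finite set independent of $y$. Since $T_*|\mu|$ has at most countably many atoms, integration against $\mu$ gives $\cM=S+R$, where
\[S\mu=\sum_{i=1}^d\epsilon_i\,T_*(\mu|_{J_i})\big|_{(0,1]},\qquad R\mu=\sum_{i=1}^d\mu(J_i)\kappa_i,\]
\[\kappa_i=\sum_{j<i}\epsilon_j\bigl(\delta_{T_j(c_j)}-\delta_{T_j(c_{j-1})}\bigr)-\epsilon_i\delta_{T_i(c_{i-1})}.\]
Here $\|S\|\leq1$, and each $S^n\kappa_i$ is an integer combination of Dirac masses of norm at most $2d$. Define
\[A_{ij}(z)=\sum_{n\geq0}(S^n\kappa_j)(J_i)\,z^{n+1},\qquad D_T(z)=\det\bigl(\mathrm{Id}-A(z)\bigr).\]
Then (1) holds, and $D_T(z)=\det(\mathrm{Id}-zR(\mathrm{Id}-zS)^{-1})$ for $z\in\D$. The Weinstein-Aronszajn formula \cite[Chapter IV, \S6]{Kat} for the finite rank perturbation $S+R$ states that, for $0<|z|<1$, the point $1/z$ lies in the spectrum exactly when this determinant vanishes at $z$, and that it is then an isolated eigenvalue whose multiplicity is the order of the zero. This is (2).

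The series $\sum_nz^n\int\cM^n1\,dx$ has non-negative coefficients and radius of convergence $1/\be$, so it is singular at $1/\be$ by Pringsheim's theorem. It is continued by $\int(\mathrm{Id}-z\cM)^{-1}1\,dx$ to the part of $\D$ where $D_T\neq0$. This proves (3).

If $T$ has one critical value, then $\kappa_i=k_i\delta_{y_0}$ with integers $|k_i|\leq2d$. Hence $A(z)$ has rank at most one, and
\[D_T(z)=1-\sum_{n\geq0}z^{n+1}\sum_{i=1}^dk_i\,(S^n\delta_{y_0})(J_i).\]
As $S^n\delta_{y_0}$ is zero or a signed Dirac mass, (4) follows.
\end{proof}

For $T=\tau_\be$ we have $y_0=1$ and $k_i=i-1$, so that $D_T(z)=1-\sum_{k\geq1}d_kz^k$, where $(d_k)$ is the quasi-greedy expansion of $1$. This series has the same zeros in $\D$ as the one formed with the greedy expansion (see \cite[Section 2]{Su}).

From now on, an eigenvalue of $\cL_T$ means one of modulus greater than $1/\be$. For such an eigenvalue put $s(\la)=\log(\be|\la|)>0$, and for $t>0$ define
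\[n_T(t)=\#\{\la\ ;\ s(\la)>t\},\qquad N_T(t)=\int_t^\infty n_T(s)\,ds=\sum_\la(s(\la)-t)^+.\]

\subsection{Power series with integer coefficients}
For a positive integer $K$, let $\cF_K$ be the set of series $F(z)=\sum_{k\geq0}f_kz^k\in\Z[[z]]$ with $f_0=1$ and $|f_k|\leq Kk^K$ for $k\geq1$. Let $\cB_K\subset\cF_K$ consist of those with $|f_k|\leq K$. By Proposition \ref{det}, $D_T\in\cF_K$ for some $K$ depending only on $d$, and $D_T\in\cB_{2d}$ if $T$ has one critical value. We call $(f_0,\dots,f_{m-1})$ the \emph{$m$-word} of $F$. Put
\[N_F(t)=\frac1{2\pi}\int_\T\log|F(e^{-t+i\theta})|\,d\theta=\sum_{z\in\D,\ F(z)=0}\Bigl(\log\frac1{|z|}-t\Bigr)^+,\]
where the second equality is Jensen's formula. Then $N_T=N_{D_T}$.

\begin{lemma}\label{word}
Given $K$ and $0<r_0<1$, there are $C,c>0$ with the following property. For each word of length $m$, the zeros in $\{|z|\leq r_0\}$ of all the series in $\cF_K$ with this $m$-word can be covered by at most $C$ disks of radius $Ce^{-cm}$.
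\end{lemma}

\begin{proof}
Fix $F_0\in\cF_K$ with the given word, and let $r_1=(1+r_0)/2$. By Jensen's formula, $F_0$ has $q\leq C$ zeros $z_1,\dots,z_q$ in $\{|z|<r_1\}$. Let $B$ be the Blaschke product for this disk with these zeros. There $F_0/B$ is zero-free and bounded by $C$, and $|F_0(0)/B(0)|\geq1$. Harnack's inequality gives $|F_0/B|\geq c$ on $\{|z|\leq r_0\}$, so $|F_0(z)|\geq c\prod_j|z-z_j|$ on that set.

Suppose that $F\in\cF_K$ has the same $m$-word and vanishes at a point $z$ with $|z|\leq r_0$. Then $|F_0(z)|=|F_0(z)-F(z)|\leq Cr_1^m$. If $q\geq1$, this yields $\min_j|z-z_j|\leq Cr_1^{m/q}$. If $q=0$, it forces $m\leq C$, and then the claim is trivial.
\end{proof}

\section{Abundance of non-leading eigenvalues}

In this section we prove the following theorem. The implied constants may depend on the map, but the set $E$ does not.

\begin{theorem}\label{main1}
There is a set $E\subset(1,\infty)$ of Hausdorff dimension zero such that the following statements hold, as $t\searrow0$, for every piecewise monotone map $T$ with growth number $\be\in(1,\infty)\setminus E$.

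(1) If $T$ has $d$ branches, then
\[\frac12\log\frac1t-O\Bigl(\bigl(\log\tfrac1t\bigr)^{1/3}\Bigr)\leq N_T(t)\leq\frac d2\log\frac1t+O(1).\]
In particular, $\cL_T$ has infinitely many non-leading eigenvalues. Moreover, $\limsup t\,n_T(t)\geq\frac12$, and for each $0<\gamma<1/d$ we have $n_T(t)\geq t^{-\gamma}$ for all small $t$.

(2) If $T$ has one critical value, then $N_T(t)=\frac12\log\frac1t+O(1)$, and for every $\varphi\in C^2(\T)$,
\begin{equation}\label{angular}
\sum_{s(\la)>t}s(\la)\,\varphi(\arg\la)=\frac{\av{\varphi}}2\log\frac1t+O(1).
\end{equation}

(3) If $T$ has one critical value and $I\subset\T$ is a non-empty open arc, then there are $C,c>0$ such that
\[\frac ct\leq\#\{\la\ ;\ |\la|>e^t/\be,\ \arg\la\in I\}\leq\frac Ct\]
for all small $t$.
\end{theorem}

\begin{corollary}
Let $\be\in(1,\infty)\setminus E$. The Perron-Frobenius operator of every piecewise linear map with slopes $\pm\be$ has infinitely many non-leading eigenvalues. This holds, for instance, for $x\mapsto\be x+\alpha$ (mod $1$) with every $\alpha$. For the beta-map and, when $\be\leq2$, the tent map, they accumulate at every point of the circle $|\la|=1/\be$.
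\end{corollary}

We deduce Theorem \ref{main1} from a statement about power series.

\begin{theorem}\label{series}
There is a set $\cE\subset\D$ of Hausdorff dimension zero with the following property. Let $K\geq1$, and let $F\in\cF_K$ have at least one zero in $\D\setminus\cE$. Then, as $t\searrow0$,
\[N_F(t)\geq\frac12\log\frac1t-O\Bigl(\bigl(\log\tfrac1t\bigr)^{1/3}\Bigr).\]
If moreover $F\in\cB_K$, then $N_F(t)=\frac12\log\frac1t+O(1)$.
\end{theorem}

\begin{remark}
(1) Since $E$ has dimension zero, Theorem \ref{main1} also applies inside Lebesgue null classes of parameters. An example is the class of $\be$ whose beta-shift has the specification property, which has measure zero and dimension one \cite{Sc}.

(2) Some growth condition is necessary in Theorem \ref{series}. Without one, every conjugation-invariant discrete subset of $\D$ is the zero set of a power series with integer coefficients (see \cite{Ba-Fe}).
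\end{remark}

The first lemma says that a function with integrable second derivative has a majorant which is cheap to describe. It is a one-sided version of a special case of the entropy estimates of Birman and Solomyak \cite{Bi-So}.

\begin{lemma}\label{bracket}
For $W,\vep>0$ there is a set $\Phi$ of bounded real measurable functions on $\T$ with mean zero such that
\[\log\#\Phi\leq C\bigl(1+\sqrt{W/\vep}\bigr),\]
where $C$ is absolute, and such that every real $u\in C^2(\T)$ with $\av{|u''|}\leq W$ satisfies $u\leq\phi+\av{u}+\vep$ for some $\phi\in\Phi$.
\end{lemma}

\begin{proof}
By scaling we may take $\vep=5$. Let $\ell=3+\lceil2\pi\sqrt W\rceil$ and $h=2\pi/\ell$. For $j\in\Z/\ell\Z$ put
\[I_j=[jh,(j+1)h),\quad W_j=h\int_{I_j}|u''|,\quad w_j=\lceil W_j\rceil,\quad y_j=\lceil u(jh)\rceil.\]
Then $\sum_jW_j\leq4\pi^2W/\ell\leq\ell$. The second difference of $u$ with step $h$ at $jh$ has modulus at most $W_{j-1}+W_j$, and rounding changes it by less than $2$. Hence
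\begin{equation}\label{l1}
\sum_jw_j\leq2\ell,\qquad\sum_j|y_{j+1}-2y_j+y_{j-1}|\leq4\ell.
\end{equation}
On $I_j$, let $\psi$ be $w_j$ plus the linear interpolation of $y_j$ and $y_{j+1}$. Since $u$ differs from its own linear interpolation by at most $W_j$ on $I_j$, we have $0\leq\psi-u\leq1+2w_j$ there. So $\av\psi\leq\av u+5$, and $\phi=\psi-\av\psi$ satisfies the required inequality.

A periodic sequence is determined by its second differences up to an additive constant. Thus $\phi$ is determined by the $2\ell$ integers occurring in (\ref{l1}). The number of vectors in $\Z^{2\ell}$ of $\ell^1$-norm at most $6\ell$ does not exceed $e^{6\ell}(\sum_{q\in\Z}e^{-|q|})^{2\ell}\leq e^{8\ell}$.
\end{proof}

For $F$ holomorphic in $\D$ with $F(0)=1$, and for $0<t\leq1$, define
\[v_t(\theta)=\log\bigl(\sqrt t\,|F(e^{-t+i\theta})|\bigr),\qquad\Delta_F(t)=-\av{v_t}=\frac12\log\frac1t-N_F(t).\]
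We regard $\Delta_F$ as the shortage of zeros. For $F\in\cF_K$ we have $|F(z)|\leq C(1-|z|)^{-K-1}$. For $F\in\cB_K$ we use $\log^+x\leq x^2/2$ and Parseval's identity. This gives
\begin{equation}\label{plus}
\av{v_t^+}\leq C\log\frac et\quad(F\in\cF_K),\qquad\av{v_t^+}\leq K^2\quad(F\in\cB_K),
\end{equation}
where $C$ depends only on $K$. The next proposition is the heart of the proof.

\begin{proposition}\label{key}
Let $0<t\leq1$, $L\geq1$, $\Lambda\geq0$ and $m=\lceil L/(8t)\rceil$. Consider the series $F\in\Z[[z]]$ which converge in $\D$ and satisfy
\[F(0)=1,\qquad\Delta_F(t)\geq L,\qquad\av{v_t^+}\leq\Lambda.\]
The number of their $m$-words is at most
\[\exp\Bigl(\frac{Cm}L\sqrt{1+\frac\Lambda L}\,\Bigr),\]
where $C$ is absolute.
\end{proposition}

\begin{proof}
\emph{Step 1: a majorant from a short list.}
Since $\av{v_t}\leq-L$, there is $\xi\in(0,1]$ such that $w=v_t^+-\xi v_t^-$ has mean exactly $-L$. Then $w\geq v_t$ and $\av{|w|}\leq2\Lambda+L$. Let $r=e^{-t}$ and $\rho=e^{-2t}$. Let $P_r(\theta)=\re\frac{1+re^{i\theta}}{1-re^{i\theta}}$ be the Poisson kernel, and put
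\[u(\theta)=\frac12\log\frac1t+\frac1{2\pi}\int_\T P_r(\theta-x)w(x)\,dx.\]
As $\log|F|$ is subharmonic, $\log|F(\rho e^{i\theta})|\leq u(\theta)$. Also $\av u=\frac12\log\frac1t-L$. From
\[|P_r''(\theta)|\leq\frac4{(1-r)|1-re^{i\theta}|^2}\]
we get $\av{|P_r''|}\leq4(1-r)^{-2}\leq16t^{-2}$. Hence $\av{|u''|}\leq W:=16(2\Lambda+L)t^{-2}$.

Apply Lemma \ref{bracket} with this $W$ and with $\vep=L/4$. Since $1\leq1/t\leq8m/L$, we obtain a set $\Phi$, independent of $F$, with
\begin{equation}\label{cost}
\log\#\Phi\leq\frac{Cm}L\sqrt{1+\frac\Lambda L},
\end{equation}
such that every $F$ under consideration satisfies
\begin{equation}\label{major}
\log|F(\rho e^{i\theta})|\leq\phi(\theta)+\frac12\log\frac1t-\frac{3L}4\qquad(\theta\in\T)
\end{equation}
for some $\phi\in\Phi$. We now fix $\phi$ and count the $m$-words of the series satisfying (\ref{major}).

\emph{Step 2: division by an outer function.}
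For $|z|<\rho$ define
\[G(z)=\exp\Bigl(-\frac1{2\pi}\int_\T\frac{\rho e^{i\theta}+z}{\rho e^{i\theta}-z}\,\phi(\theta)\,d\theta\Bigr).\]
Then $G(0)=1$, because $\av\phi=0$, and $-\log|G|$ is the Poisson integral of $\phi$. By (\ref{major}) and subharmonicity, $|FG|\leq t^{-1/2}e^{-3L/4}$ on $\{|z|<\rho\}$. Write $F(z)G(z)=\sum_kb_kz^k$. We have $\rho^{-2m}=e^{4tm}\leq e^{L/2+4}$ and $1/t\leq8m$, so Parseval's identity gives
\begin{equation}\label{small}
\sum_{k<m}|b_k|^2\leq\rho^{-2m}\,t^{-1}e^{-3L/2}\leq8e^4\,m\,e^{-L}.
\end{equation}

\emph{Step 3: rounding.}
Let $q_k=\lfloor\re b_k+\frac12\rfloor$. Since $G(0)=1$, the difference $b_k-f_k$ depends only on $G$ and $f_0,\dots,f_{k-1}$. Since $f_k$ is an integer,
\[q_k=f_k+\bigl\lfloor\re(b_k-f_k)+\tfrac12\bigr\rfloor.\]
By induction on $k$, the vector $(q_0,\dots,q_{m-1})$ determines the $m$-word of $F$. If $q_k\neq0$, then $|b_k|\geq\frac12$. Hence $|q_k|\leq2|b_k|$ for all $k$, and (\ref{small}) yields
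\[\sum_{k<m}q_k^2\leq\eta m,\qquad\eta=32e^4e^{-L}.\]
For any $a>0$, the number of such integer vectors is at most
\[e^{a\eta m}\Bigl(\sum_{q\in\Z}e^{-aq^2}\Bigr)^m\leq\exp\Bigl(m\bigl(a\eta+\sqrt{\pi/a}\bigr)\Bigr).\]
With $a=\eta^{-2/3}$ this is at most $\exp(3m\eta^{1/3})\leq\exp(Cm/L)$. Multiplying by $\#\Phi$ and using (\ref{cost}), we obtain the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{series}]
Fix $K$ and $0<r_0<1$. We treat two cases together: either $\cG=\cF_K$ and $\omega(t)=(\log(e/t))^{1/3}$, or $\cG=\cB_K$ and $\omega(t)=1$. In both cases $\omega\geq1$, $\omega$ is non-increasing, and (\ref{plus}) gives $\av{v_t^+}\leq C\omega(t)^3$ for $F\in\cG$. Let $Z$ be the set of zeros in $\{|z|\leq r_0\}$ of those $F\in\cG$ for which $\Delta_F/\omega$ is not bounded above on $(0,1]$. We claim that $\dim_HZ=0$.

Let $Q\geq1$, and put
\[t_j=2^{-j},\qquad L_j=Q\,\omega(t_j),\qquad m_j=\lceil L_j/(8t_j)\rceil\geq2^{j-3}.\]
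Let $Z_j$ be the set of zeros in $\{|z|\leq r_0\}$ of the series $F\in\cG$ with $\Delta_F(t_j)\geq L_j$. Since $N_F$ is non-increasing, $\Delta_F(t)\leq\Delta_F(t_j)+\frac12\log2$ for $t_{j+1}<t\leq t_j$. Consequently each point of $Z$ belongs to infinitely many $Z_j$.

Apply Proposition \ref{key} with $\Lambda_j=C\omega(t_j)^3$. We have
\[\frac1{L_j}\sqrt{1+\frac{\Lambda_j}{L_j}}\leq\frac1{L_j}+\sqrt{\frac{\Lambda_j}{L_j^3}}\leq\frac CQ.\]
Together with Lemma \ref{word}, this shows that $Z_j$ is covered by at most $Ce^{Cm_j/Q}$ disks of radius $Ce^{-cm_j}$, where $C$ and $c$ depend only on $K$ and $r_0$. For $\alpha>C/(cQ)$ the series $\sum_je^{Cm_j/Q}e^{-c\alpha m_j}$ converges. Hence $\dim_HZ\leq C/(cQ)$, and the claim follows on letting $Q\to\infty$.

Let $\cE$ be the union of the sets $Z$ over both cases, all $K$ and all rational $r_0$. Then $\dim_H\cE=0$, and the lower bounds for $N_F$ hold by construction. For $F\in\cB_K$ the upper bound follows from $-\Delta_F(t)\leq\av{v_t^+}\leq K^2$.
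\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $E=\{\be>1\ ;\ 1/\be\in\cE\}$, which has Hausdorff dimension zero. If $\be(T)\notin E$, then Theorem \ref{series} applies to $F=D_T$ by Proposition \ref{det} (3).

(1) The lower bound for $N_T$ is given by Theorem \ref{series}. By Hadamard's inequality, $|D_T|$ is at most the product of the Euclidean norms of the $d$ columns of the matrix in Proposition \ref{det} (1). The square of each norm has mean at most $C/t$ on the circle $|z|=e^{-t}$, so the upper bound follows from the concavity of the logarithm. The lower bound and $N_T(t)=\int_t^\infty n_T$ imply $\limsup t\,n_T(t)\geq\frac12$. Finally, for $0<\gamma<1/d$ and small $t$,
\[t^\gamma n_T(t)\geq N_T(t)-N_T(t^\gamma)\geq\Bigl(\frac{1-d\gamma}2-o(1)\Bigr)\log\frac1t\geq1.\]

(2) Here $F\in\cB_{2d}$, so Theorem \ref{series} gives the formula for $N_T$. It follows that
\begin{equation}\label{upper}
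\frac t2\,n_T(t)\leq N_T(t/2)-N_T(t)\leq C,
\end{equation}
and, by (\ref{plus}), that
\begin{equation}\label{L1}
\av{|v_s|}=2\av{v_s^+}+\Delta_F(s)\leq C\qquad(0<s\leq1).
\end{equation}
Write the zeros of $F$ as $e^{-s_j+i\theta_j}$. The corresponding eigenvalue has $s(\la)=s_j$ and $\arg\la=-\theta_j$. Replacing $\varphi(\theta)$ by $\varphi(-\theta)$, it suffices to estimate $\sum_{s_j>t}s_j\varphi(\theta_j)$.

For $t<1/e$ choose a smooth function $\psi:\R\to[0,1]$ which equals $1$ on $[\log t,-1]$, is supported in $(\log t-1,0)$, and satisfies $\int(|\psi'|+|\psi''|)\leq C$. Put $\chi(s)=s\,\psi(\log s)$. Then $\chi''(s)=(\psi'+\psi'')(\log s)/s$, so $\int_0^1(\chi+|\chi''|)\,ds\leq C$ uniformly in $t$. In the variables $(s,\theta)$, the Laplacian of $\log|F(e^{-s+i\theta})|$ is $2\pi\sum_j\delta_{(s_j,\theta_j)}$. Therefore
\[\sum_j\chi(s_j)\varphi(\theta_j)=\int_0^1\Bigl\langle\Bigl(\frac12\log\frac1s+v_s\Bigr)\bigl(\chi''(s)\varphi+\chi(s)\varphi''\bigr)\Bigr\rangle\,ds.\]
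The terms containing $v_s$ contribute $O(1)$ by (\ref{L1}). Since $\av{\varphi''}=0$, the remaining terms contribute
\[\frac{\av\varphi}2\int_0^1\chi''(s)\log\frac1s\,ds=\frac{\av\varphi}2\int_0^1\frac{\chi(s)}{s^2}\,ds=\frac{\av\varphi}2\log\frac1t+O(1).\]
The sums $\sum_j\chi(s_j)\varphi(\theta_j)$ and $\sum_{s_j>t}s_j\varphi(\theta_j)$ differ only in the finitely many terms with $s_j>1/e$ and in the terms with $t/e<s_j\leq t$. The latter contribute $O(t\,n_T(t/e))=O(1)$ by (\ref{upper}). This proves (\ref{angular}).

(3) The upper bound is (\ref{upper}). Take a non-zero $\varphi\in C^2(\T)$ supported in $I$ with $0\leq\varphi\leq1$. The error in (\ref{angular}) is bounded, so there is $Q>1$ such that
\[\sum_{t<s(\la)\leq Qt}s(\la)\varphi(\arg\la)\geq1\]
for all small $t$. Each term is at most $Qt$. Hence at least $1/(Qt)$ terms are non-zero.
\end{proof}

\section{Maps with finitely many eigenvalues}

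The values of $\be$ for which some map has only finitely many eigenvalues lie in $E$. In this section we show that they form a far thinner set. For $d,\nu\geq1$, let $E_{d,\nu}\subset(1,\infty)$ be the set of growth numbers of the piecewise monotone maps $T$ with at most $d$ branches for which $\cL_T$ has at most $\nu$ eigenvalues.

\begin{theorem}\label{main2}
Let $d,\nu\geq1$ and let $I\subset(1,\infty)$ be a compact interval. There is $C>0$ such that, for all small $\vep>0$, the set $E_{d,\nu}\cap I$ can be covered by at most
\[\exp\bigl(C(\log\log(1/\vep))^4\bigr)\]
intervals of length $\vep$.
\end{theorem}

The closure of $E_{d,\nu}\cap I$ thus has upper box dimension zero. The Enestr\"om numbers in $I$ belong to $E_{d,1}$ as soon as $d\geq\max I$. We obtain the following corollary.

\begin{corollary}
(1) In every compact subinterval of $(1,\infty)$, the Enestr\"om numbers form a set of box dimension zero.

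(2) For all $d$ and $\nu$ there is an open and dense set $U\subset(1,\infty)$, whose complement has Hausdorff dimension zero, such that $\cL_T$ has more than $\nu$ eigenvalues whenever $T$ has at most $d$ branches and $\be(T)\in U$.

(3) The growth numbers of all the piecewise monotone maps with finitely many eigenvalues form a meagre set of packing dimension zero.
\end{corollary}

For the proof we count words once more, but now we approximate the coefficients of $\log F$. The approximation is Maurey's sampling argument (see \cite{Pi}). Approximate power sums of zeros were used in a related way by Dubickas and Konyagin \cite{Du-Ko} to count integer polynomials of bounded Mahler measure.

\begin{proposition}\label{few}
Given $K$ and $\nu$, there is $C>0$ such that, for every $m\geq2$, the series in $\cF_K$ with at most $\nu$ zeros in $\D$ have at most $\exp(C(\log m)^4)$ different $m$-words.
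\end{proposition}

\begin{proof}
All constants below depend only on $K$ and $\nu$. There is $c_0>0$ such that no member of $\cF_K$ vanishes in $\{|z|<c_0\}$. Put
\[C_1=(1+1/c_0)^{2\nu},\qquad\delta=\frac1{25(1+C_1)}.\]
For $F$ as in the statement, with zeros $z_j\in\D$, write
\[F=\Pi\,e^{g},\qquad\Pi(z)=\prod_j\Bigl(1-\frac z{z_j}\Bigr),\qquad g(z)=\sum_{k\geq1}g_kz^k,\]
where $g$ is holomorphic in $\D$.

\emph{Step 1: the size of $g$.}
Let $\rho=1-1/m$. We can choose $r\in[\rho,1-1/(2m)]$ at distance at least $1/(4m(\nu+1))$ from every $|z_j|$. On the circle $|z|=r$ we have $|F|\leq Cm^{K+1}$ and $|\Pi|\geq(4m(\nu+1))^{-\nu}$. By the maximum principle, $\re g\leq C\log m$ on $\{|z|\leq\rho\}$. Since $\re g$ has mean zero on the circle $|z|=\rho$, it follows that
\[\frac1\pi\int_\T|\re g(\rho e^{i\theta})|\,d\theta\leq B:=C\log m.\]
For $k\geq1$ we have
\[g_k\rho^k=\frac1\pi\int_\T\re g(\rho e^{i\theta})\,e^{-ik\theta}\,d\theta.\]
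So the vector $x_F=(g_k\rho^k)_{k=1}^m$ lies in the closed convex hull of the vectors $\pm B(e^{-ik\theta})_{k=1}^m$ with $\theta\in\T$.

\emph{Step 2: sampling.}
Let $V$ be the set of those vectors for which $\theta$ belongs to a fixed grid of $\lceil2\pi mB/\delta\rceil$ equally spaced points. Then $\#V\leq Cm\log m$. In the maximum norm, $x_F$ is within $\delta$ of the expectation of some random vector $Y$ with values in $V$. Take the average of
\[p=\lceil2B^2\delta^{-2}\log(8m)\rceil\]
independent copies of $Y$. By Hoeffding's inequality, each of its $2m$ real coordinates deviates from its expectation by more than $\delta$ with probability at most $2\exp(-p\delta^2/(2B^2))\leq1/(4m)$. Hence $x_F$ is within $3\delta$ of some average of $p$ elements of $V$. There are at most $(\#V)^p\leq\exp(C(\log m)^4)$ such averages.

We assign one such average to each $F$, and we classify the series by this average and by $f_1,\dots,f_{2\nu}$. The number of classes is at most $\exp(C(\log m)^4)$. Since $\rho^{-m}\leq4$, two series $F$ and $\tilde F$ in the same class satisfy
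\begin{equation}\label{close}
|g_k-\tilde g_k|\leq24\delta\qquad(1\leq k\leq m).
\end{equation}

\emph{Step 3: a class determines the word.}
Suppose that $F$ and $\tilde F$ are in the same class and first differ at an index $n<m$. Then $n>2\nu$, and near the origin
\[\log F-\log\tilde F=(f_n-\tilde f_n)z^n+O(z^{n+1}).\]
The $k$-th coefficient of the left side is $g_k-\tilde g_k-\sigma_k/k$, where $\sigma_k=\sum_jz_j^{-k}-\sum_j\tilde z_j^{-k}$. By (\ref{close}), $|\sigma_k|\leq24\delta n$ for $1\leq k<n$.

Write $\Pi(z)\tilde\Pi(z)=1+\sum_{i=1}^{2\nu}e_iz^i$, so that $\sum_i|e_i|\leq C_1$. This polynomial vanishes at every $z_j$ and $\tilde z_j$. Hence $\sigma_n=-\sum_ie_i\sigma_{n-i}$, and $|\sigma_n|\leq24C_1\delta n$. We conclude that
\[|f_n-\tilde f_n|\leq|g_n-\tilde g_n|+\frac{|\sigma_n|}n\leq24\delta(1+C_1)<1,\]
which is impossible for distinct integers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
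By Proposition \ref{det}, there is $K=K(d)$ such that, for each $\be\in E_{d,\nu}$, the point $1/\be$ is a zero of a series in $\cF_K$ with at most $\nu$ zeros in $\D$. Apply Proposition \ref{few} and Lemma \ref{word} with $r_0=1/\min I$. For each $m\geq2$, the points $1/\be$ with $\be\in E_{d,\nu}\cap I$ are covered by $\exp(C(\log m)^4)$ disks of radius $Ce^{-cm}$. The map $x\mapsto1/x$ is Lipschitz on $[1/\max I,1/\min I]$, so it remains to take $m=\lceil C'\log(1/\vep)\rceil$ with $C'$ large enough.
\end{proof}

\section{Appendix}

We give three examples on the sharpness of the results. In the first two we write $n_\be$ and $N_\be$ for the counting functions of the beta-map $\tau_\be$.

\begin{example}
The set $E$ in Theorem \ref{main1} is necessarily residual. In particular, it can be neither countable nor of packing dimension zero.

Let $\be_0$ be a base in which the greedy expansion of $1$ is finite. Such bases are dense \cite{Pa}. Then $\cL_{\tau_{\be_0}}$ has finitely many eigenvalues, so $N_{\be_0}$ is bounded. Given $j\geq1$, choose $t<1/j$ with $N_{\be_0}(t)<\frac1j\log\frac1t$. Each greedy digit of $1$ is right-continuous in $\be$. By Hurwitz's theorem, the inequality therefore persists on an interval $(\be_0,\be_0+\vep)$. Thus, for every $j$, the bases satisfying it for some $t<1/j$ contain an open and dense set. Intersecting over $j$, we find that
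\[\liminf_{t\searrow0}\frac{N_\be(t)}{\log(1/t)}=0\]
on a residual set of $\be$.
\end{example}

\begin{example}
The two-sided bound in Theorem \ref{main1} (3) cannot be replaced by an asymptotic formula: $t\,n_\be(t)$ has no limit for a set of $\be$ of positive Hausdorff dimension.

Let $H$ be a large integer and let $m_i=(4H^2)^i$ for $i\geq1$. Put $a_1=2$, $a_2=1$, and $a_k=0$ whenever $m_i\leq k<H^2m_i$ for some $i$. Choose the remaining digits independently and uniformly in $\{0,1\}$. By Parry's criterion \cite{Pa}, $(a_k)$ is the greedy expansion of $1$ in a base $\be\in[1+\sqrt2,3)$. Almost surely it is infinite, and then the determinant is $F(z)=1-\sum_ka_kz^k\in\cB_2$.

If two of these sequences first differ at the index $k$, then
\[|\tilde F(1/\be)|=|\tilde F(1/\be)-F(1/\be)|\geq\be^{-k}\Bigl(1-\frac1{\be-1}\Bigr)\geq c\,3^{-k}.\]
As $\tilde F'$ is bounded on $[0,\frac12]$, we get $|\be-\tilde\be|\geq c\,3^{-k}$. For $i\geq2$, all the digits with indices in $[m_i/4,m_i)$ are random. So, for large $k$, at least a fixed proportion of the first $k$ digits are random. By the mass distribution principle, every set of bases of positive probability has positive Hausdorff dimension. In particular, $\be\notin E$ almost surely.

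Choose an absolute constant $L$ so large that the bound in Proposition \ref{key}, with $\Lambda=4$, is at most $2^{m/2}$. Put $t_i=L/(8m_i)$. For large $i$, each $m_i$-word has probability at most $2^{-3m_i/4}$, so $\Delta_F(t_i)\geq L$ has probability at most $2^{-m_i/4}$. By the Borel-Cantelli lemma, almost surely
\[N_\be(t_i)\geq\tfrac12\log m_i-C_2\]
for all large $i$, with $C_2$ absolute. On the other hand, at $s_i=1/(Hm_i)$ the mean of $|F|^2$ on $|z|=e^{-s_i}$ is at most $m_i+3+He^{-2H}m_i\leq2m_i$. Hence $N_\be(s_i)\leq\frac12\log(2m_i)$, and
\[\int_{s_i}^{t_i}n_\be(t)\,dt\leq C_2+1,\qquad\text{whereas}\qquad\int_{s_i}^{t_i}\frac{dt}t=\log\frac{HL}8.\]
For $H$ large this gives $\liminf t\,n_\be(t)<\frac12$ almost surely. By Theorem \ref{main1} (1), we also have $\limsup t\,n_\be(t)\geq\frac12$ almost surely.
\end{example}

\begin{example}
The exponent $4$ in Proposition \ref{few} cannot be replaced by any number less than $2$. Choose integers $k_i$ with $4^i\leq k_i<2\cdot4^i$, and let $F(z)=\prod_{i\geq1}(1+z^{k_i})$. Since $k_1+\dots+k_{i-1}<k_i$, the coefficients of $F$ lie in $\{0,1\}$, and $F$ has no zero in $\D$. For $m=2\cdot4^q$, the $m$-word of $F$ determines $k_1,\dots,k_q$. So there are at least $4^{q(q+1)/2}\geq\exp(c(\log m)^2)$ such words.
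\end{example}

\end{document}
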